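\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\chr}{char}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\TV}{T^1_{\mathrm V}}
\newcommand{\TVW}{T^1_{\mathrm{VW}}}
\newcommand{\TqG}{T^1_{\mathrm{qG}}}

\begin{document}

\title[A short proof of the Altmann--Koll\'ar formulas]
{A short proof of the Altmann--Koll\'ar formulas for cyclic quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altmann and Koll\'ar determined the first-order V-, VW- and qG-deformations
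of cyclic quotient surface singularities. We prove their formulas
without continued fractions and without computing $T^1$. The dimensions
come from deciding when one rational interval fits into another.
\end{abstract}

\maketitle

\section{Introduction}

In the moduli theory of surfaces of general type, flatness is too weak a
condition on a family. One also requires that certain reflexive powers of the
dualizing sheaf commute with base change. Wahl \cite{Wahl},
Koll\'ar and Shepherd-Barron \cite{KSB} and Viehweg \cite{Vie} made different
choices of these powers. Altmann and Koll\'ar \cite{AK} showed that the choice
matters already for first-order deformations of cyclic quotient
singularities. This is why the KSB and the Viehweg moduli spaces have
different scheme structures. Here we give a shorter proof of their theorem.

\subsection{Setting and definitions}
\label{setup}
Let $S=S_{n,q}$ be the quotient of $\A^2_k$ by $G=\mu_n$ acting with weights
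$(1,q)$, where $\gcd(n,q)=1$ and $1\le q\le n-2$. Write $e$ for its embedding
dimension and $m$ for the index of $\omega_S$. Excluding $q\equiv-1$ amounts to
assuming $e\ge4$.

We assume that $\chr k=0$ or $\chr k>n$, so that $1,\dots,n$ are nonzero in $k$.
In \cite[(2.1)]{AK} only $\chr k\nmid n$ is required, but the formulas
can fail for small primes; see the example in (\ref{charp}).

For a flat deformation $X$ of $S$ over $k[\eps]$, $\eps^2=0$, and for $g\in\Z$,
consider the following condition on reflexive powers:
\[
(*)_g\qquad
\omega_{X/k[\eps]}^{[g]}\longrightarrow\omega_S^{[g]}\ \text{ is surjective.}
\]
One calls $X$ a \emph{qG-deformation} if $(*)_g$ holds for all $g$, a
\emph{V-deformation} if it holds for all $g\in m\Z$, and a
\emph{VW-deformation} if it is a V-deformation satisfying Wahl's condition
$(*)_{-1}$. This defines subspaces $\TqG\subseteq\TVW\subseteq\TV$ of
$T^1=T^1(S)$.

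\subsection{The comparison theorem}

\begin{theorem}[{\cite[Theorems 3 and 4]{AK}}]
\label{thm-compare}
For $S=S_{n,q}$ as above:
\begin{enumerate}
\item $\dim\TV-\dim\TVW$ is $e-4$ or $e-5$. So for $e\ge6$ there are
V-deformations which are neither VW nor qG.
\item $\dim\TVW-\dim\TqG$ is $0$ or $1$.
\item If $\gcd(n,q+1)=1$, then $\TqG=\TVW=0$.
\item If $S$ is a T-singularity, then $\TqG=\TVW$.
\end{enumerate}
\end{theorem}

In (4), a T-singularity is one with $n=dp^2$ and $q=dpc-1$, where $c,d,p$ are
positive integers and $\gcd(c,p)=1$. In characteristic $0$, every $S_{n,q}$
with a qG-smoothing has this form \cite[Prop.~3.10]{KSB}.

\subsection{The formulas in terms of intervals}
Following \cite{AK}, we can write $S=S_I$, the toric surface of the cone over
$I\times\{1\}$, for an interval $I=[-A,B]$ whose endpoints both have reduced
denominator $m$; see (\ref{intervals}). The interval is \emph{grounded} if
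its interior contains an integer. After an integral shift this means $A,B>0$.
We write $|I|=A+B$ and $\{A\}=A-\fl A$.

\begin{theorem}[{\cite[Theorem 5]{AK}}]
\label{thm-main}
Let $S=S_I$ have embedding dimension $e\ge4$.
\begin{enumerate}
\item If $I$ is not grounded, then $\TqG=\TVW=0$ and $\dim\TV=e-4$.
\item If $I$ is grounded, then
\[
\dim\TV=e-4+\fl A+\fl B\quad\text{and}\quad\dim\TqG=\fl{A+B}.
\]
\item If $I$ is grounded and $\{A\}=\frac1m$ or $\{B\}=\frac1m$, then
$\TVW=\TqG$.
\item If $I$ is grounded and $\{A\},\{B\}\ne\frac1m$, then
$\dim\TVW=\fl A+\fl B+1$.
\end{enumerate}
\end{theorem}

\subsection{Relation to the earlier proofs}
Besides the toric proof in \cite{AK}, there is a version in
\cite[Sec.~6.6]{Kol} that works with vector fields on $\A^2$. Both start from
Pinkham's description of $T^1$ by continued fractions \cite{Pin}
and test its elements against the conditions $(*)_g$.

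Sections \ref{sec-S} and \ref{sec-lift} reprove the known preliminaries that we
need. Passing to the punctured surface is due to Schlessinger \cite{Sch}. The
use of the Lie derivative and the divergence follows \cite[Sec.~6.6]{Kol}. The
intervals, and the criterion of Proposition~\ref{prop-box} in toric
coordinates, are from \cite{AK}.

The simplification is in Sections \ref{sec-V} and \ref{sec-qG}, and has two parts.
First, we impose the V-condition without having determined $T^1$. Additivity
alone then shows that every degree off the diagonal is a generator of the
semigroup of $S$. Second, on the diagonal each $(*)_g$ says that $I$ does not
fit into a certain half-open interval. This is decided by comparing lengths
and counting integers. Pinkham's list and the continued fraction are not
needed. Neither are the convexity argument and the modular inverses $c,c'$
used in \cite{AK} for the VW-case.

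\section{Two descriptions of $S$}
\label{sec-S}

\subsection{Invariant monomials}
\label{monomials}
For $s=(u,v)\in\Z^2$ put $z^s=x^uy^v$, and let
\[
M=\{(u,v)\in\Z^2\mid u+qv\equiv0\bmod n\},\qquad
\delta=(1,1),\qquad\Omega=dx\wedge dy.
\]
Then $S=\Spec k[M\cap\N^2]$, and $\omega_S^{[g]}$ has the $k$-basis
$z^s\Omega^g$ with $s\in(M-g\delta)\cap\N^2$. Among these $s$ there is one on each
axis, so $\omega_S^{[g]}$ is locally free exactly when $s=0$ occurs. Hence
$M\cap\Z\delta=\Z m\delta$, that is, $m=n/\gcd(n,q+1)\ge2$.

The indecomposable nonzero elements of the semigroup $M\cap\N^2$ will be called
\emph{generators}. There are $e$ of them. Those with a coordinate $\le1$ are
\[
(n,0),\quad(n-q,1),\quad(1,n-q'),\quad(0,n),
\]
where $qq'\equiv1\bmod n$ and $0<q'<n$. These four are distinct since
$q\ne n-1$. We call the other $e-4$ generators \emph{inner}.

\subsection{Affine functions on an interval}
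\label{intervals}
Complete $m\delta$ to a basis of $M$ by a vector $(-mA,mB)$ with $A+B>0$.
Since $M$ projects onto both factors of $\Z^2$, the integers $mA$ and $mB$ are
prime to $m$. Call $r(t)=ct+d$ an \emph{integral function} if $c,d\in\Z$. Then
\begin{equation}
\label{eq-M}
M=\{\,m\cdot(r(-A),\,r(B))\mid r\text{ an integral function}\,\}.
\end{equation}
The quadrant $\N^2$ corresponds to the functions that are $\ge0$ on
$I=[-A,B]$, so $S=S_I$. The diagonal corresponds to the constant functions.
Taking the determinant of the basis gives $n=m^2|I|$.

Conversely, if $A$ and $B$ have the same reduced denominator $m$, then
\eqref{eq-M} defines a lattice which projects onto both factors and meets
$\Z\delta$ in $\Z m\delta$. It is therefore of the form in (\ref{monomials}), so
every $S_I$ arises in this way.

As $m\ge2$, the endpoints of $I$ are not integers. Put
\[
\nu:=\#(I\cap\Z)=\fl A+\fl B+1.
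\]
Thus $I$ is grounded if and only if $\nu\ge1$, and
$\fl{|I|}\in\{\nu-1,\nu\}$.

\begin{lemma}
\label{lem-gen}
The number of inner generators off the diagonal is $e-4$ if $\nu=0$, and
$e-5$ if $\nu\ge1$.
\end{lemma}

\begin{proof}
The only possible generator on the diagonal is $m\delta$, the function $1$.
If $\nu=0$, a translation $r$ takes $I$ into $(0,1)$, and $1=r+(1-r)$ is a
decomposition. If $\nu\ge1$ and $1$ is a sum of two integral functions that are
$\ge0$ on $I$, then one of them vanishes at an interior integer of $I$, and so
is zero.
\end{proof}

\section{Lifting sections of $\omega_S^{[g]}$}
\label{sec-lift}

In this section we only use that $\chr k\nmid n$.

\subsection{The punctured surface}
\label{punctured}
The smooth surface $U=S\setminus0$ is the free quotient of $\A^2\setminus0$ by
$G$. It is covered by the two affine charts $x\ne0$ and $y\ne0$. Put
\[
H=k[x^{\pm1},y^{\pm1}]\big/\big(k[x^{\pm1},y]+k[x,y^{\pm1}]\big).
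\]
This space has the basis $x^{-i}y^{-j}$ with $i,j\ge1$. First-order deformations
of $U$ are classified by
$H^1(U,\theta_U)=(H\partial_x\oplus H\partial_y)^G$. An invariant vector field
$\xi$ on the overlap gives the deformation $U_\xi$ obtained by gluing the
trivially deformed charts along $1+\eps\xi$. This gluing sends $\Omega$ to
$(1+\eps\dv\xi)\Omega$, hence
\[
f\Omega^g\longmapsto f\Omega^g+\eps\big(\xi(f)+gf\dv\xi\big)\Omega^g .
\]
A section of $\omega_U^g$ lifts to $U_\xi$ exactly when this $\eps$-term is a
difference of sections on the two charts, that is, when
\begin{equation}
\label{eq-lift}
\xi(f)+gf\dv\xi=0\quad\text{in }H.
\end{equation}

\begin{lemma}
\label{lem-lift}
Restriction to $U$ identifies $T^1$ with the space of those $\xi$ that satisfy
\eqref{eq-lift} for $g=0$ and all $f\in\CO(S)$. Such a $\xi$ satisfies $(*)_g$
if and only if \eqref{eq-lift} holds for all sections $f\Omega^g$ of
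$\omega_S^{[g]}$.
\end{lemma}

\begin{proof}
Let $X$ be a deformation of $S$ with $X\setminus0=U_\xi$. As an extension of
$\CO_S$ by $\CO_S$, the sheaf $\CO_X$ has depth $2$ at the origin. So $\CO_X$ and
all reflexive sheaves on $X$ have the same sections on $X$ as on $U_\xi$.
Therefore $X=\Spec\CO(U_\xi)$ is determined by $\xi$, all functions on $U$ lift to
$U_\xi$, and $(*)_g$ says that all sections of $\omega_U^g$ lift.

Conversely, if all functions lift, then
$0\to\CO(S)\xrightarrow{\ \eps\ }\CO(U_\xi)\to\CO(S)\to0$ is exact. So
$\Spec\CO(U_\xi)$ is a flat deformation of $S$ that extends $U_\xi$.
\end{proof}

\subsection{Homogeneous classes}
\label{homog}
It is enough to test \eqref{eq-lift} on monomials $f$, and these conditions
respect the $M$-grading. So we may treat one degree at a time. A class of degree
$-R$ has the form
\[
\xi=z^{-R}(\lambda\,x\partial_x+\mu\,y\partial_y),\qquad
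R=(i,j)\in M,\quad i,j\ge1,\quad a=(\lambda,\mu)\in k^2.
\]
The first term is a coboundary if $i=1$, and the second if $j=1$. We therefore
\emph{normalize} $\lambda=0$ if $i=1$, and $\mu=0$ if $j=1$. The class then
vanishes only for $a=0$. Define the box
\[
Z_R=\{(u,v)\in\Z^2\mid0\le u<i,\ 0\le v<j\},
\]
and write $a\perp s$ if $\langle a,s\rangle=0$ in $k$.

\begin{proposition}
\label{prop-box}
The class $\xi$ is a V-deformation of $S$ if and only if
\[
a\perp R-\delta\qquad\text{and}\qquad a\perp M\cap Z_R .
\]
In that case, $(*)_g$ holds if and only if $a\perp(M-g\delta)\cap Z_R$.
\end{proposition}

\begin{proof}
We have $\dv\xi=\langle a,\delta-R\rangle z^{-R}$, so for $s\in\N^2$,
\[
\xi(z^s)+gz^s\dv\xi=\langle a,\,s+g(\delta-R)\rangle\,z^{s-R}.
\]
The monomial $z^{s-R}$ is nonzero in $H$ exactly for $s\in Z_R$. Taking $g=m$ and
$s=0$ shows that a V-deformation has $a\perp R-\delta$. Once this holds,
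\eqref{eq-lift} for all sections of $\omega_S^{[g]}$ reads
$a\perp(M-g\delta)\cap Z_R$. For $g\in m\Z$, including $g=0$, this is
$a\perp M\cap Z_R$. Now apply Lemma~\ref{lem-lift}.
\end{proof}

\section{V-deformations}
\label{sec-V}

\subsection{Degrees off the diagonal}

\begin{proposition}
\label{prop-off}
Let $R=(i,j)\in M$.
\begin{enumerate}
\item If $\TV(-R)\ne0$, then $2\le i,j\le n$ and $\dim\TV(-R)=1$.
\item Suppose $i\ne j$. Then $\TV(-R)\ne0$ if and only if $R$ is an inner
generator, and $\TVW(-R)=0$ in any case.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop-box} throughout. Let $a=(\lambda,\mu)\ne0$ be
normalized and give a V-deformation of degree $-R$.

(1) If $i>n$, then $(n,0)\in M\cap Z_R$ forces $\lambda=0$. So $\mu\ne0$ and
$j\ge2$, and now $(n-q,1)\in M\cap Z_R$ forces $\mu=0$, a contradiction.
Thus $i\le n$, and by symmetry $j\le n$. If $i=1$, then $\mu\ne0$, $j\ge2$ and
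$\langle a,R-\delta\rangle=\mu(j-1)\ne0$. Thus $i\ge2$, and by symmetry $j\ge2$.
Now $R-\delta$ is nonzero in $k^2$, so it determines $a$ up to a scalar.

(2) Since $i-j\ne0$ in $k$, the vectors $\delta$ and $R-\delta$ span $k^2$.
Hence
\[
\langle a,R\rangle=\langle a,\delta\rangle\ne0 .
\]
As $\delta\in(M+\delta)\cap Z_R$, condition $(*)_{-1}$ fails.

Next, $n$ divides $i$ if and only if it divides $j$, so $i,j<n$. Suppose
$R=s+s'$ with nonzero $s,s'\in M\cap\N^2$. Neither summand lies on an axis, since
its other coordinate would be at least $n$. So both lie in $Z_R$, and
$\langle a,R\rangle=0$, a contradiction. Hence $R$ is an inner generator.

Conversely, if $R$ is an inner generator, then $M\cap Z_R=\{0\}$. So every
nonzero $a\perp R-\delta$ gives a nonzero V-deformation.
\end{proof}

\subsection{Degrees on the diagonal}
The remaining degrees are $R=\ell m\delta$ with $\ell\ge1$. By
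Propositions \ref{prop-box} and \ref{prop-off}\,(1), a V-deformation of such a
degree is a multiple of the nonzero class
\[
\xi_\ell:=(xy)^{-\ell m}(x\partial_x-y\partial_y).
\]
Say that $I$ \emph{fits into} a set $J\subseteq\Q$ if $r(I)\subseteq J$ for some
nonconstant integral function $r$. For fixed $\ell$, put
\[
J_g=\Big[\frac gm,\ \frac gm+\ell\Big).
\]

\begin{proposition}
\label{prop-fit}
The class $\xi_\ell$ is a V-deformation if and only if $I$ does not fit into
$J_0$. In that case, $(*)_g$ holds if and only if $I$ does not fit into $J_g$.
\end{proposition}

\begin{proof}
Here $a=(1,-1)$ is orthogonal to the diagonal, and in particular to $R-\delta$. If
$\xi_\ell$ is a V-deformation, then $\ell m\le n$, so $a$ is orthogonal to no
other point of $Z_R$. In Proposition~\ref{prop-box} we may therefore replace
``$a\perp(M-g\delta)\cap Z_R$'' by ``$(M-g\delta)\cap Z_R$ lies on the diagonal''.

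By \eqref{eq-M}, the points of $M-g\delta$ off the diagonal are the points
$m\cdot(r(-A),r(B))-g\delta$ with $r$ nonconstant. Such a point lies in $Z_R$
exactly when $r(-A),r(B)\in J_g$.
\end{proof}

\subsection{The dimension of $\TV$}
\label{countV}

\begin{lemma}
\label{lem-V}
The interval $I$ fits into $J_0=[0,\ell)$ if and only if $\ell>\nu$.
\end{lemma}

\begin{proof}
If $r(I)\subseteq[0,\ell)$ with $r$ nonconstant, then the $\nu$ integers of $I$,
being interior points, go to distinct elements of $\{1,\dots,\ell-1\}$.
Conversely, $r(t)=t+\fl A+1$ takes $I$ into $(0,\nu+1)$.
\end{proof}

So $\TV$ has a basis consisting of $\xi_1,\dots,\xi_\nu$ and one class for each
inner generator off the diagonal. By Lemma~\ref{lem-gen},
\begin{equation}
\label{eq-V}
\dim\TV=e-4\ \text{ if }\nu=0,\qquad
\dim\TV=e-5+\nu\ \text{ if }\nu\ge1.
\end{equation}

\section{qG- and VW-deformations}
\label{sec-qG}

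By Proposition~\ref{prop-off}\,(2), each of $\TqG$ and $\TVW$ is spanned by some
of the classes $\xi_1,\dots,\xi_\nu$.

\subsection{The dimension of $\TqG$}
\label{countqG}
The interval $I$ fits into some $J_g$ if and only if $\ell>|I|$. Indeed, the
closed interval $r(I)$ has length at least $|I|$, while $J_g$ is half-open of
length $\ell$. Conversely, if $\ell>|I|$, then $I\subseteq J_{-mA}$. By
Proposition~\ref{prop-fit}, $\xi_\ell$ is a qG-deformation exactly for
$\ell\le|I|$. Hence
\begin{equation}
\label{eq-qG}
\dim\TqG=\fl{|I|}.
\end{equation}

\subsection{The remaining class}
\label{countVW}
Since $\fl{|I|}\ge\nu-1$, only $\xi_\nu$ can be VW without being qG, and only if
$|I|<\nu$.

\begin{lemma}
\label{lem-VW}
Suppose $|I|<\ell=\nu$. Then $I$ fits into $J_{-1}$ if and only if
$\{A\}=\frac1m$ or $\{B\}=\frac1m$.
\end{lemma}

\begin{proof}
The integers in $J_{-1}=[-\frac1m,\nu-\frac1m)$ are $0,\dots,\nu-1$. If
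$r(t)=ct+d$ with $c\ne0$ takes $I$ into $J_{-1}$, it maps the $\nu$ integers of
$I$ bijectively onto these. For $c>0$ the smallest one, $-\fl A$, goes to $0$.
Then $r(-A)=-c\{A\}\ge-\frac1m$, which forces $\{A\}=\frac1m$. For $c<0$ we get
$\{B\}=\frac1m$ in the same way.

Conversely, if $\{A\}=\frac1m$ or $\{B\}=\frac1m$, then $t+\fl A$ or $\fl B-t$,
respectively, takes $I$ onto $[-\frac1m,|I|-\frac1m]\subseteq J_{-1}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\nu=0$, then no $\xi_\ell$ is a V-deformation, so $\TqG=\TVW=0$. Together with
\eqref{eq-V} this gives (1). Part (2) is \eqref{eq-V} and \eqref{eq-qG}.

For (3) and (4), suppose first that $|I|\ge\nu$. Then $\xi_1,\dots,\xi_\nu$ are
all qG, so $\TVW=\TqG$ has dimension $\nu$, and both statements hold. If
$|I|<\nu$, then $\TqG$ is spanned by $\xi_1,\dots,\xi_{\nu-1}$. By
Proposition~\ref{prop-fit} and Lemma~\ref{lem-VW}, $\xi_\nu$ is VW exactly when
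$\{A\},\{B\}\ne\frac1m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compare}]
We have shown that $\nu-1\le\dim\TqG\le\dim\TVW\le\nu$. This gives (2), and with
\eqref{eq-V} it gives (1).

In (3) we have $m=n$ and $|I|=n/m^2=\frac1m$. So the endpoints of $I$ are
consecutive multiples of $\frac1m$, and $\nu=0$.

In (4) we have $\gcd(n,q+1)=dp$, hence $m=p$ and $|I|=d$. An interval of integral
length $d$ with nonintegral endpoints contains exactly $d$ integers, so
$\dim\TqG=d=\nu$.
\end{proof}

\subsection{An example in small characteristic}
\label{charp}
Let $\chr k=3$ and $S=S_{5,1}$. Then $e=6$, and $I=[\frac25,\frac35]$ is not
grounded, so the formula of Theorem~\ref{thm-main} would give $\dim\TV=2$.
However, the generators
\[
R=(4,1),\quad(3,2),\quad(2,3),\quad(1,4)
\]
all have $M\cap Z_R=\{0\}$, and the normalized vectors
\[
a=(1,0),\quad(1,1),\quad(1,1),\quad(0,1),
\]
respectively, satisfy $\langle a,R-\delta\rangle=3=0$.
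Proposition~\ref{prop-box}, which holds whenever $\chr k\nmid n$, gives
$\dim\TV\ge4$. So the hypothesis on the characteristic in (\ref{setup}) cannot be
weakened to $\chr k\nmid n$.

\end{document}
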